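\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,times}
\usepackage{hyperref}
\def\tr{\mathrm{tr}}
\def\E{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Thermodynamics of scrambling without time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wing-flap protocol of Campisi and Goold identifies an out-of-time-order correlator (OTOC) with the characteristic function of a two-point measurement. It needs a backward evolution and an initial state that commutes with the measured observable. We remove both requirements and determine the price. For any state of a $d$-dimensional system, the OTOC is a correlation between runs that each consist of one forward evolution and one projective measurement, and $N$ runs give a mean square error of at most $60d/N$. The factor $d$ is optimal. For Pauli operators and any pure state, every forward-only experiment needs at least $(d-2)/6$ evolutions, even with quantum memory and feedback, whereas earlier arguments stop at order $\sqrt d$. For every state, infinite temperature included, parallel experiments need $d/10$ evolutions and arbitrary ones need $d^{2/3}/17$. In thermodynamic terms, the cost of measuring the probability that the work falls in a given window is the exponential of the Boltzmann entropy of that window. For a spin chain we obtain the exact exponent of the cost of measuring the mean work per spin.
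\end{abstract}

\maketitle

{\bf Introduction --}
Picture a closed box of tangled tubes with $d$ inlets on top and $d$ outlets below. You want to know which inlet feeds a certain outlet. If you can turn the box upside down, one marble answers the question. If the box is bolted to the table you must try the inlets in turn, and after $N$ marbles you have found the right one with probability $N/d$. Quantum marbles do better: when the box permutes the inlets, about $\sqrt d$ of them suffice \cite{Holman}. We shall see that for general quantum dynamics this gain disappears and the law $N/d$ returns. That law sets the cost of observing scrambling in a system that cannot be run backwards.

Scrambling is quantified by the out-of-time-order correlator (OTOC) \cite{Larkin}
\begin{equation}
F=\tr(\rho\,W_\tau^\dagger V^\dagger W_\tau V),\qquad W_\tau=U^\dagger WU,
\end{equation}
where $V,W$ are known unitaries and $U=e^{-i\tau H}$ acts in dimension $d$. Campisi and Goold \cite{CG} showed that for $V=e^{iuO}$ and $[\rho,O]=0$, $F$ is the characteristic function of the change of $O$ in their wing-flap protocol, in which $U$, $W$ and $U^\dagger$ are applied between two measurements of $O$. When $O$ is an energy, scrambling is thereby expressed through work statistics. Other schemes admit general states \cite{Swingle,Halpern,Kastner}, but they too use $U^\dagger$.

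Less is known when only $U$ is available. Synthesizing $U^\dagger$ takes of order $d^2$ uses of $U$ \cite{CYZinverse}. The closest predecessor of our scheme is that of Vermersch {\it et al.} \cite{Vermersch}, who obtain the infinite-temperature OTOC from correlations between order $d$ forward runs on random states, and treat finite temperature by a high-temperature expansion. Other forward-only schemes tie $V$ to the initial state \cite{Blocher} or assume a symmetry of $H$ \cite{Sundar}. Classical shadows of $U$ also yield OTOCs \cite{LiShadow}, but the versions with cost linear in $d$ act collectively on many copies \cite{LiShadow,HeShadow}.

On the side of lower bounds, Cotler, Schuster and Mohseni \cite{Cotler} proved that order $d^{1/4}$ evolutions are needed without quantum memory. Schuster, Haferkamp and Huang \cite{SHH} showed that time reversal keeps its advantage against experiments with memory. Their gluing lemma, like the path-recording approximation \cite{MaHuang}, has an error bound of order at least $N^2/d$ for $N$ evolutions, so it says nothing beyond $N\sim\sqrt d$. The recent forward-only bound for decoding black-hole radiation \cite{Cochran} is also at most of order $\sqrt d$. The bound of Tang and Wright for amplitude estimation \cite{TW} reaches $d$, but only at accuracy $d^{-1/2}$.

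Here we give a forward-only counterpart of the identity of Ref.~\cite{CG} that is exact for all $\rho$, $V$ and $W$, uses one copy of the system at a time, and costs order $d$ runs. We then prove that this order cannot be improved, even at constant accuracy and with arbitrary quantum control. To our knowledge these are the first matching bounds for the problem.

{\bf Main Results --}
It is useful to treat the more general quantity $\tr(\rho W_\tau^\dagger AW_\tau B)$ with $\|A\|,\|B\|\le1$. Let $|1\rangle,\dots,|D\rangle$ be orthonormal vectors on whose orthogonal complement $A$ vanishes. For the OTOC, $A=V^\dagger$, $B=V$ and $D=d$.

Given vectors $\mu,\nu$ of norm at most one, a {\it run} with settings $(\mu,\nu)$ has three steps:
\begin{enumerate}
\item Draw $\gamma$ uniformly from $\{1,i,-1,-i\}$ and prepare the state proportional to $\zeta=\mu+\gamma\nu$.
\item Let the system evolve under $U$.
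\item Measure $W$ projectively. If the eigenvalue is $\omega$, record $z=\gamma^*\|\zeta\|^2\omega$. (If $\zeta=0$, record $z=0$.)
\end{enumerate}
A {\it round} is made of $12D$ runs. Draw a pure state $\psi$ from any ensemble that averages to $\rho$, and a vector $\xi=D^{-1/2}\sum_je^{i\theta_j}|j\rangle$ with independent uniform phases. Let $\bar z_1$ be the mean of $6D$ runs with settings $(A\xi,\psi)$, and $\bar z_2$ the mean of $6D$ runs with settings $(\xi,B\psi)$. The outcome of the round is $Z=D\,\bar z_1^*\,\bar z_2$.

{\bf Theorem 1.} {\it For every $U$ and $\rho$,
\begin{equation}
\E Z=\tr(\rho W_\tau^\dagger AW_\tau B),\qquad \E|Z|^2\le5 .
\label{eq:main}
\end{equation}
The average of $N/(12D)$ rounds therefore has mean square error at most $60D/N$. In particular, $N$ forward runs give $F$ with mean square error at most $60d/N$.}

{\it Proof.} At fixed $\gamma$ the mean of $z$ is $\gamma^*\langle\zeta|W_\tau|\zeta\rangle$. Since $\E\gamma=\E\gamma^2=0$,
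\begin{align}
\E z&=\langle\mu|W_\tau|\nu\rangle,\nonumber\\
\E|z|^2&=(\|\mu\|^2+\|\nu\|^2)^2+2|\langle\mu|\nu\rangle|^2\le6 .\nonumber
\end{align}
Given $\psi$ and $\xi$, the variables $\bar z_1,\bar z_2$ are thus independent, with variances at most $1/D$ and means
\[
a_1=\langle\xi|A^\dagger W_\tau|\psi\rangle,\qquad a_2=\langle\xi|W_\tau B|\psi\rangle .
\]
The first claim follows from $D\,A\,\E|\xi\rangle\langle\xi|=A$. For any vector $v$ of norm at most one, averaging over the phases gives $\E|\langle\xi|v\rangle|^2\le1/D$ and $\E|\langle\xi|v\rangle|^4\le2/D^2$. With the Cauchy--Schwarz inequality,
\[
\E|Z|^2\le\E(D|a_1|^2+1)(D|a_2|^2+1)\le2+1+1+1 .\ \square
\]

We now ask whether any experiment can do better. A {\it forward-only experiment} with $N$ evolutions is a sequence of arbitrary $U$-independent operations on copies of the system and on ancillas, interleaved with $N$ uses of $U$, which may be controlled by a qubit. By deferring measurements we take the initial state to be pure and the operations to be unitary. The experiment is {\it parallel} if $N$ copies, arbitrarily entangled with each other and with ancillas, undergo $U^{\otimes N}$ and are then measured jointly. The scheme above is parallel. An experiment {\it has accuracy} $\epsilon$ if, for every $U$, its output is within $\epsilon$ of the true value with probability at least $2/3$. By Chebyshev's inequality, Theorem 1 achieves this with $12D\lceil15/\epsilon^2\rceil$ evolutions. Below, a Pauli operator is a non-identity Pauli string on $L\ge2$ qubits, up to a phase, which does not affect $F$.

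We use two standard facts. Let permutations $\pi$ of $t\le m$ objects act on $(\mathbb C^m)^{\otimes t}$, write $S_{st}$ for a transposition and $\#\pi$ for the number of cycles, and set $J_t=\sum_{s<t}S_{st}$. The first fact is Jucys' factorization \cite{Jucys},
\begin{equation}
\Omega_t(x):=\sum_\pi x^{\#\pi}\pi=\Omega_{t-1}(x)\,(x+J_t).
\label{eq:jucys}
\end{equation}
The two factors are Hermitian and commute, $\|J_t\|\le t-1$, and $\Omega_t(x)$ commutes with all permutations. We abbreviate $\Omega_t=\Omega_t(m)$. The second is the Weingarten formula \cite{Collins} for a Haar-random $k\in\mathrm U(m)$,
\begin{equation}
\E\,k^{\otimes t}Mk^{\dagger\otimes t}=\Omega_t^{-1}\sum_\pi\tr(\pi^{-1}M)\,\pi .
\label{eq:twirl}
\end{equation}
Equivalently, the polynomial $p_T=\sum_{\mathbf y,\mathbf x}T_{\mathbf y\mathbf x}\prod_{s=1}^tk_{y_sx_s}$ obeys
\begin{equation}
\E|p_T|^2=\sum_\pi\langle T|(\pi\otimes\pi)\,\Omega_t^{-1}|T\rangle ,
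\label{eq:gram}
\end{equation}
where $\Omega_t^{-1}$ may act either on the row indices $\mathbf y$ or on the column indices $\mathbf x$. Throughout, polynomials contain no complex conjugates. This is how the absence of $U^\dagger$ enters.

{\bf Lemma.} {\it Let $f_1,\dots,f_m$ be polynomials of degree less than $t\le m$ in rows $2,\dots,m$ of $k$. Then}
\begin{equation}
\E\Big|\sum_xk_{1x}f_x\Big|^2\le\frac1{m-t+1}\sum_x\E|f_x|^2 .
\label{eq:lemma}
\end{equation}

{\it Proof.} Different degrees are orthogonal, because the Haar measure is invariant under a global phase, and the prefactor increases with $t$. We may therefore take $f_x=p_{T^x}$ homogeneous of degree $t-1$. The polynomial on the left has the tensor $T=\sum_xT^x\otimes|1\rangle|x\rangle$. Apply Eq.~(\ref{eq:gram}) with $\Omega_t^{-1}$ on the columns. The row index $1$ occurs in slot $t$ and nowhere else, so only permutations that fix $t$ contribute. Their sum is a multiple of a projector that commutes with $\Omega_t$ and $\Omega_{t-1}$. By Eq.~(\ref{eq:jucys}), $\Omega_t^{-1}\le\Omega_{t-1}^{-1}/(m-t+1)$. Inserting this and using Eq.~(\ref{eq:gram}) in degree $t-1$ gives the claim. $\square$

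{\bf Theorem 2.} {\it Let $W$ be a Pauli operator. Let the unit vectors $\psi_0,\psi_1$ and the $m$-dimensional subspaces $\mathcal K_0,\mathcal K_1$ be mutually orthogonal. Suppose that $W_\tau\psi_j\in\mathcal K_{j\oplus b}$ for $j=0,1$ and an unknown bit $b$. A forward-only experiment with $N$ evolutions finds $b$ with worst-case probability at most
\begin{equation}
\frac12\Big(1+\frac Nm\Big).
\label{eq:marble}
\end{equation}
Consequently, for Pauli operators $V,W$ and any pure $\rho$, measuring $F$ with accuracy $\epsilon<1$ requires $N\ge(d-2)/6$.}

{\it Proof.} Assume $N\le m$. Choose $\chi_0,\chi_1$ such that $\chi_0,\chi_1,W\chi_0,W\chi_1$ are orthonormal. Equal superpositions of eigenvectors of $W$ with opposite eigenvalues will do. Fix an orthonormal basis of each $\mathcal K_j$, with first vector $v_j$. Choose unitaries $R_0,R_1$ that agree on the orthogonal complement of $v_0,v_1$ and satisfy $R_b\psi_j=\chi_j$ and $R_bv_{j\oplus b}=W\chi_j$. Put
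\[
U=R_b\,(k_0\oplus k_1\oplus1),
\]
with independent Haar-random $k_j$ on $\mathcal K_j$. Then $W_\tau\psi_j=k_{j\oplus b}^\dagger v_{j\oplus b}\in\mathcal K_{j\oplus b}$, as required.

Let $U_c$ be the controlled evolution, and let $\Pi$ project on the control being on and the system lying in the span of $W\chi_0,W\chi_1$. Split $U_c$ into a {\it hit} $\Pi U_c$ and a {\it miss} $(1-\Pi)U_c$. A hit is linear in the first rows of $k_0,k_1$. A miss involves neither these rows nor $b$.

Let $\Phi_t$ be the unnormalized state obtained when the first $t$ evolutions are all replaced by misses, and let $s_t=\E\|\Phi_t\|^2$. The true final state is $\Phi_N$ plus terms of positive degree in the first rows. Multiplying both first rows by a common phase preserves the distribution of $U$, so the cross terms between $\Phi_N$ and the rest average to zero. (A loss of coherence of this kind also underlies Ref.~\cite{TW}.) The averaged final state is thus $\E|\Phi_N\rangle\langle\Phi_N|$, which does not depend on $b$, plus a positive operator of trace $1-s_N$. The success probability is at most $\frac12+\frac12(1-s_N)$.

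Just before evolution $t$, the components of the all-miss state are polynomials of degree less than $t$ in the other rows. Apply the Lemma to each $k_j$ with the other one held fixed. The mean squared norm of the hit, which is $s_{t-1}-s_t$, is then at most $s_{t-1}/(m-t+1)$. Hence
\[
s_N\ge\prod_{t=1}^N\frac{m-t}{m-t+1}=1-\frac Nm ,
\]
which proves Eq.~(\ref{eq:marble}).

For the last statement, write the pure state as a combination of unit vectors with $V\psi_j=(-1)^j\psi_j$. Let $\mathcal K_j$ be the orthogonal complement of $\psi_j$ in its eigenspace, so that $m=d/2-1$. Then $VW_\tau\psi_j=(-1)^bW_\tau V\psi_j$ and $F=(-1)^b$. Success probability $2/3$ requires $N\ge m/3$. $\square$

On this ensemble the bound (\ref{eq:marble}) is attained. Send in an antisymmetric state of $N$ copies supported on $\mathcal K_0$. The output $R_bv_0=W\chi_b$ is occupied at most once and $N/m$ times on average, and seeing it reveals $b$. The bound $N\ge(d-2)/6$ also holds for mixed states with largest eigenvalue $p>1/2$ and $\epsilon<2p-1$, because then $(-1)^b\,\mathrm{Re}F\ge2p-1$.

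For highly mixed states it is not enough to hide two vectors. There we hide whether $W_\tau$ and $V$ commute or anticommute as operators.

{\bf Theorem 3.} {\it Let $V,W$ be Pauli operators and $\rho$ any state. Measuring $F$ with accuracy $\epsilon<1$ requires (a) $N>d/10$ in a parallel experiment, and (b) $N\ge d^{2/3}/17$ in any forward-only experiment.}

{\it Proof.} Write $d=2m=4r$ and split the system into a qubit and a target $\mathbb C^m$. After known changes of basis before and after $U$, we have $V=W=\sigma_x\otimes1$. Let $P_+$ be a Haar-random projector of rank $r$, let $P_-=1-P_+$ and $G=P_+-P_-$, and let $k$ be an independent Haar-random unitary. Take
\[
U_\phi=|0\rangle\langle0|\otimes k+e^{i\phi}|1\rangle\langle1|\otimes kG .
\]
Then $W_\tau=(\sigma_x\cos\phi-\sigma_y\sin\phi)\otimes G$. For every $\rho$, $F=1$ at $\phi=0$ and $F=-1$ at $\phi=\pi/2$. Let $\alpha(\phi)$ be the averaged probability that the output has positive real part. Accuracy $\epsilon<1$ implies $\alpha(0)-\alpha(\pi/2)\ge1/3$. For a string $\mathbf c$ of signs we write $\Gamma_{\mathbf c}=\E\,P_{c_1}\otimes P_{c_2}\otimes\cdots$.

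{\it Part (a).} We first show that the targets may be discarded, following the idea of Refs.~\cite{TWZ,CYZlocal}. Replace the input $|\mathrm{in}\rangle$ by $|\Upsilon\rangle=N!^{-1/2}\sum_\pi\pi|\mathrm{in}\rangle\otimes|\pi\rangle$. Nothing is lost, since $\pi$ can be read and undone at the end. The output is now invariant under joint permutations of the targets and of the remaining registers. By Schur--Weyl duality the targets decompose as $\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal S_\lambda$, with $k^{\otimes N}$ acting on $\mathcal V_\lambda$. In an invariant vector each $\mathcal S_\lambda$ is in a fixed maximally entangled state with its counterpart in the remaining registers. The average over $k$ dephases $\lambda$ and depolarizes $\mathcal V_\lambda$. A fixed channel therefore rebuilds the averaged output from the remaining registers alone.

The averaged state of these registers is
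\[
\sum_{\mathbf c}\Lambda_{\mathbf c}\,\tr_{\rm targets}\big(\Gamma_{\mathbf c}|\Upsilon\rangle\langle\Upsilon|\big)\Lambda_{\mathbf c}^\dagger ,
\]
where $\Lambda_{\mathbf c}=\bigotimes_s\mathrm{diag}(1,c_se^{i\phi})$ acts on the qubits. If every $\Gamma_{\mathbf c}$ is replaced by $2^{-N}$, the qubits are fully dephased and $\phi$ drops out. The replacement changes the state in trace norm by at most $\kappa=\sum_{\mathbf c}\|(\Gamma_{\mathbf c}-2^{-N})\Upsilon\|$, so $\alpha(0)-\alpha(\pi/2)\le\kappa$. Insert $P_\pm=(1\pm G)/2$. The Cauchy--Schwarz inequality and Parseval's identity on the strings $\mathbf c$ give
\[
\kappa^2\le\sum_{t\ge1}\binom Nt\big\|\E\,G^{\otimes t}\big\|^2 .
\]
Since $\tr\,G=0$ and $G^2=1$, only permutations whose cycles all have even length contribute to Eq.~(\ref{eq:twirl}). Their weights $m^{\#\pi}$ have the exponential generating function $(1-x^2)^{-m/2}$, so for $t=2j$ they sum to $(2j-1)!!\,m(m+2)\cdots(m+2j-2)$. Suppose $N\le m/5=d/10$. Then $\Omega_t\ge(m-N)^t$, and $\|\E\,G^{\otimes2j}\|\le(2j-1)!!\,\eta^j$ with $\eta=(m+N)/(m-N)^2$. As $N\eta\le3/8$,
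\[
\kappa^2\le\sum_{j\ge1}\binom{2j}j\Big(\frac{N\eta}2\Big)^{2j}\le\frac8{\sqrt{55}}-1<\frac19 .
\]
This proves (a).

{\it Part (b).} We may assume $N\le r/2$, since otherwise $N>d/8$. We regard the state of the experiment as a square-integrable function of $(k,P_+)$, which is an exact purification of the average \cite{Grinko}. We bound its sensitivity to $\phi$ one evolution at a time, as is done for noisy channels in metrology \cite{Fujiwara}.

{\it Step 1: the inner product.} The amplitudes are polynomials in the entries of $C_\pm=kP_\pm$, because $k=C_++C_-$ and $kG=C_+-C_-$. A homogeneous one has the form $p_T=\sum T_{\mathbf y\mathbf x\mathbf c}\prod_{s=1}^t(C_{c_s})_{y_sx_s}$. Each slot of $T$ now carries a row, a column and a sign, and we take $T$ symmetric under permutations of slots. Average over $k$ using Eq.~(\ref{eq:gram}) with $\Omega_t^{-1}$ on the rows. Since $P_+P_-=0$, the average over $P_+$ then leaves $\Gamma_{\mathbf c}$ on the columns, and Eq.~(\ref{eq:twirl}) gives
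\begin{equation}
\E|p_T|^2=t!\,\langle T|(\Omega_t^{-1})_{\rm row}\otimes Q_t\Omega_t^{-1}|T\rangle .
\label{eq:gram2}
\end{equation}
Here $Q_t$ is diagonal in $\mathbf c$ and equals $\sum_\pi r^{\#\pi}\pi$, summed over the permutations that preserve $\mathbf c$. Unmarked permutation operators act on the columns only.

Let $\delta_{sj}$ project on $c_s=c_j$. Every $\delta_{sj}S_{sj}$ commutes with $Q_t$. For any slot $j$, Eq.~(\ref{eq:jucys}) factors $Q_t$ into two commuting operators, the same operator for the other slots and
\[
q_j=r+\sum_{s\ne j}\delta_{sj}S_{sj},\qquad r/2\le q_j\le3r/2 .
\]
In particular $Q_t=Q_{t-1}q_t$. The form (\ref{eq:gram2}) is positive definite, so a polynomial determines its symmetric tensor. Different degrees are orthogonal.

Let $X_s$ flip the sign in slot $s$. On the Hilbert space of polynomials of degree at most $N$, define $\mathcal N$ to act in degree $t$ as $\mathcal N_t=\sum_{s\le t}(1-X_s)/2$. It counts the factors $kG$. By Eq.~(\ref{eq:gram2}), its adjoint $\mathcal N^\dagger$ acts as $Q_t^{-1}\mathcal N_tQ_t$.

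{\it Step 2: orthogonal increments.} The final state is $\Psi(\phi)=e^{i\phi\mathcal N}\Psi(0)$ and has norm one for all $\phi$. With $\mathcal A=i(\mathcal N-\mathcal N^\dagger)$ we get $\langle\mathcal A\rangle=0$ and $\alpha'=\langle(M-\frac12)\mathcal A\rangle$, where $M$ is the final projector. Hence
\begin{equation}
|\alpha'(\phi)|\le\tfrac12\|\mathcal A\Psi(\phi)\| .
\label{eq:speed}
\end{equation}
To bound the right side at a given $\phi$, absorb the phase gate into the operations of the experiment, all of which commute with $\mathcal A$. One controlled use of $U_0$ is then an isometry $\mathcal U$, defined on states of degree less than $N$. It satisfies $\mathcal N\mathcal U=\mathcal U(\mathcal N+\Pi_1)$, where $\Pi_1$ projects on the control being on and the qubit being in $|1\rangle$. Define
\[
K=\mathcal N^\dagger\mathcal U-\mathcal U(\mathcal N^\dagger+\Pi_1).
\]
The adjoint of $\mathcal U^\dagger\mathcal N\mathcal U=\mathcal N+\Pi_1$ shows that $\mathcal U^\dagger K=0$. Also $\mathcal A\,\mathcal U=\mathcal U\mathcal A-iK$. Therefore
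\begin{equation}
\|\mathcal A\,\mathcal U\Psi\|^2=\|\mathcal A\Psi\|^2+\|K\Psi\|^2 .
\label{eq:pyth}
\end{equation}

{\it Step 3: the size of an increment.} $K$ vanishes when the control is off. Otherwise it preserves the qubit value $b$ and raises the degree by one. It thus suffices to consider a target state $\Psi=\sum_xp_{T^x}|x\rangle$ of degree $t-1$, with fixed $b$. Form the tensor
\[
Y=\sum_xT^x\otimes|x\rangle\otimes\big(|+\rangle+(-1)^b|-\rangle\big),
\]
whose last slot has a column and a sign but no row. For any tensor $Y'$ of this shape, symmetric in the first $t-1$ slots, put
\[
\|Y'\|_*^2=\sum_{x,c}\E|p_{Y'_{xc}}|^2,\quad
\mathcal JY'=\sum_{x,c}p_{Y'_{xc}}\,C_c|x\rangle .
\]
Then $\|Y\|_*^2=2\|\Psi\|^2$ and $\mathcal U\Psi=\mathcal JY$. Moreover $\|\mathcal JY'\|\le\|Y'\|_*$, because $\sum_cC_cC_c^\dagger=1$.

The operator $Q_t^{-1}\mathcal N_tQ_t$ leaves rows untouched and commutes with permutations of slots, so it can be applied before the last row is attached and the tensor is symmetrized. On $Y$, $(1-X_t)/2$ equals $b$. It follows that $K\Psi=\mathcal J\Delta Y$, with
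\[
\Delta=Q_t^{-1}\mathcal N_tQ_t-Q_{t-1}^{-1}\mathcal N_tQ_{t-1}=Q_t^{-1}[\mathcal N_t,q_t]\,Q_{t-1}.
\]
On columns and signs, the norm $\|\cdot\|_*$ has the weight $Q_{t-1}\Omega_t^{-1}(m+J_t)$. These three factors commute, and the last lies between $3m/4$ and $5m/4$. Dropping it changes operator norms by at most a factor $\sqrt{5/3}$. Both $\Omega_t$ and the row weight commute with $\Delta$. Thus
\begin{align}
\|\Delta\|_*&\le\sqrt{5/3}\;\|Q_{t-1}^{1/2}\Delta Q_{t-1}^{-1/2}\|\nonumber\\
&\le\sqrt{5/3}\;\frac2r\,\|Q_t^{-1/2}[\mathcal N_t,q_t]Q_t^{1/2}\|,\nonumber
\end{align}
where we used $Q_{t-1}^{1/2}=Q_t^{1/2}q_t^{-1/2}$ twice. Now
\[
[\mathcal N_t,q_t]=-\tfrac12\sum_{s<t}[X_s+X_t,\delta_{st}S_{st}] .
\]
Conjugation by $Q_t^{1/2}$ leaves $\delta_{st}S_{st}$ unchanged and turns $X_j$ into $q_j^{-1/2}X_jq_j^{1/2}$, which has norm at most $\sqrt3$. The conjugated commutator therefore has norm at most $2\sqrt3\,(t-1)$. Collecting the factors,
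\[
\|K\Psi\|\le4\sqrt{10}\;\frac{t-1}r\,\|\Psi\| .
\]

Initially $\mathcal A\Psi=0$, and before evolution $t$ the degree is at most $t-1$. Equation~(\ref{eq:pyth}) gives $\|\mathcal A\Psi(\phi)\|^2\le160N^3/(3r^2)$. Integrating Eq.~(\ref{eq:speed}) from $0$ to $\pi/2$ yields $1/3\le23N^{3/2}/d$, and (b) follows. $\square$

{\bf Thermodynamics without time reversal --}
Let $O=H_0$ be a known Hamiltonian with eigenstates $|n\rangle$ and energies $e_n$, and let $\rho=\sum_np_n|n\rangle\langle n|$. The work $w$ done in the wing-flap protocol satisfies
\[
\langle f(w)\rangle=\sum_np_n\langle n|W_\tau^\dagger f(H_0-e_n)W_\tau|n\rangle .
\]
The proof of Theorem 1 is conditional on $\psi$, so $A$ may depend on $\psi$. Take $\psi=|n\rangle$, $B=1$ and $A=f(H_0-e_n)$. Then any function of the work with $|f|\le1$ is obtained with mean square error at most $60d/N$, although the wing-flap protocol is never carried out. After rescaling, this covers the two other measures of scrambling in Ref.~\cite{CG}. These are $\langle w^2\rangle$, which is the mean squared commutator of $W_\tau$ and $H_0$, and, for a Gibbs state, $\beta\langle w\rangle$, which is the relative entropy between the final and initial states.

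The cost itself has a thermodynamic meaning. Let the system start in $|n\rangle$ and let $W$ be a Pauli operator. Consider a window of work values that corresponds to $D$ final levels, with $3\le D\le d/2$, and call $S_{\rm B}=\ln D$ its Boltzmann entropy. Let $N_{\min}$ be the least number of forward evolutions that gives the probability of this window with accuracy $\epsilon<1/2$. Then
\begin{equation}
\tfrac13\big(e^{S_{\rm B}}-2\big)\le N_{\min}\le12\lceil15/\epsilon^2\rceil\,e^{S_{\rm B}} .
\label{eq:entropy}
\end{equation}
The upper bound is Theorem 1 with $A$ the projector on the window. For the lower bound, use Theorem 2 with $\psi_0=|n\rangle$, another eigenstate $\psi_1$, and subspaces of dimension $D-2$ inside and outside the window. The probability is then $1$ or $0$ according to $b$. With time reversal the same measurement takes order $1/\epsilon^2$ runs. At fixed accuracy, the backward evolution thus saves a factor of order $e^{S_{\rm B}}$.

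{\bf Illustrative example --}
Take the chain of Ref.~\cite{CG}, with $H_0=g\sum_{i=1}^L\sigma_x^i$, $g>0$, and the wing-flap $W=e^{-i\pi\sigma_x/2}$ on one spin, but let the dynamics $U$ be unknown and unrestricted. At $u=\pi/(2g)$, $V=e^{iuH_0}$ is a Pauli operator. In the ground state the optimal cost of the OTOC at fixed accuracy is therefore of order $2^L$. Among parallel experiments it is of order $2^L$ at every temperature.

The mean work is cheaper. From the ground state, the work is $w=2gLx$, where $x$ is the fraction of flipped spins. For fixed $0<\epsilon<1/2$, the least number of forward evolutions that gives $\langle x\rangle$ with accuracy $\epsilon$ obeys
\begin{equation}
\ln N_{\min}=L\,h\big(\tfrac12-\epsilon\big)+O(\ln L),
\label{eq:rate}
\end{equation}
where $h(x)=-x\ln x-(1-x)\ln(1-x)$ is the microcanonical entropy per spin.

To see this, let $D(a)$ count the levels with $x\le\frac12-a$. By symmetry it also counts those with $x\ge\frac12+a$. Stirling's formula gives $\ln D(\epsilon\pm1/L)=Lh(\frac12-\epsilon)+O(\ln L)$. For the upper bound, set the observable $x-\frac12$ to zero wherever its modulus is below $\epsilon-1/L$. This shifts its mean by at most $\epsilon-1/L$ and leaves rank $2D(\epsilon-1/L)$. Theorem 1 gives the remaining mean with accuracy $1/L$ in $360L^2D(\epsilon-1/L)$ runs. For the lower bound, place $\mathcal K_0$ and $\mathcal K_1$ in the two tails $|x-\frac12|\ge\epsilon+1/L$, with $m=D(\epsilon+1/L)-2$. An estimate of accuracy $\epsilon$ reveals $b$, so $N\ge m/3$ by Theorem 2.

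{\bf Interpreting existing experiments --}
The echo experiments with nuclear spins and trapped ions \cite{LiNMR,Garttner} reverse the sign of $H$, so the lower bounds do not apply to them. The trapped-ion experiment of Ref.~\cite{Joshi} uses forward evolution only and is parallel. It measures the modified correlators of Ref.~\cite{Vermersch}, which approximate the OTOC and are cheap at low order. Theorem 3(a) shows that no choice of random states, joint measurements or data processing can make such an approximation reliable for all dynamics with $d/10$ runs or fewer. Cheaper forward-only proposals must use extra structure. In Ref.~\cite{Sundar} this is a known symmetry of $H$. In the pure-state scheme of Ref.~\cite{Blocher} it is that $V$ projects on the initial state, which corresponds to $D=1$ in Theorem 1.

{\bf Conclusions --}
The OTOC of an arbitrary state, and the work statistics of the wing-flap protocol, can be measured with forward evolutions and projective measurements on single copies. At fixed accuracy the cost is linear in the dimension. This is optimal among all forward-only experiments for pure states, and among parallel experiments for all states.

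The results count uses of an unknown $U$ at a fixed time $\tau$. They do not count the gates that prepare the input superpositions, for which a pure-state decomposition of $\rho$ must be known. The lower bounds are worst-case statements, and prior knowledge such as the locality of $H$ can reduce the cost. Two questions remain open. We have not determined the optimal dependence on $\epsilon$. For highly mixed states and experiments with feedback, we have only located the cost between $d^{2/3}$ and $d$.

\end{document}
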